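\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbb A}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bv}{\mathbf v}
\newcommand{\fM}{\mathfrak M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Multiparameter averages over tori]{Endpoint $L^p$--$L^q$ maximal bounds for multiparameter averages over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal functions given by averages over the $n$-parameter family of $n$-dimensional tori of revolution in $\R^{n+1}$, $n\ge2$. We determine all $p,q$ for which the localized maximal operator maps $L^p$ to $L^q$. The typeset is a closed polygon with $n+2$ vertices, from which only the vertex $(1/2,1/2)$ is removed. For $n=2$ this settles every boundary case left open by J.~Lee and S.~Lee. We also show that the global maximal operator, with no restriction on the radii, is bounded on $L^p$ exactly when $p>2$. The main tools are a mixed norm estimate for the planar wave operator, which can be iterated without loss, and a bilinear extension estimate for two circles of different radii.
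\end{abstract}

\maketitle

\section{Introduction}
The strong type bounds for the spherical maximal function are now completely known. Its $L^p$ boundedness is due to Stein \cite{St76} and, in the plane, to Bourgain \cite{B86}. For radii in a compact interval, Schlag \cite{Sch} and Schlag--Sogge \cite{SS} found the $L^p$--$L^q$ range up to its boundary, S.~Lee \cite{L} treated most of the boundary, and Lee--Zhao \cite{LZ} recently proved the strong type estimate at the last vertex. For families with several independent parameters, even the interior of the range is known only in special cases (see \cite{MR,LLO} for results on such families). One of these cases is the two-parameter family of tori in $\R^3$ studied by J.~Lee and S.~Lee \cite{LL}.

Here we characterize the strong type maximal bounds for that family and for its analogue in every higher dimension. Let $n\ge2$. For $t\in(0,\infty)^n$ and $\theta\in[0,2\pi)^n$, put
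\[ r_n=t_n,\qquad r_k=t_k+r_{k+1}\cos\theta_{k+1},\quad 1\le k<n, \]
and
\[ \Phi_t(\theta)=(r_1\cos\theta_1,\ r_1\sin\theta_1,\ r_2\sin\theta_2,\ \dots,\ r_n\sin\theta_n)\in\R^{n+1}. \]
The image of $\Phi_t$ is an embedded $n$-torus when $t$ belongs to
\[ \bJ_\ast=\{t\in(0,\infty)^n: t_k>t_{k+1}+\dots+t_n \text{ for } 1\le k<n\}. \]
Let $\sigma_t$ be the push-forward of $d\theta$ under $\Phi_t$, and set
\[ \cA_tf(x)=f\ast\sigma_t(x)=\int_{[0,2\pi)^n}f(x-\Phi_t(\theta))\,d\theta. \]
For $n=2$ these are the averages of \cite{LL}.

\subsection*{$n$-parameter maximal function}
It was shown in \cite[Theorem 1.1]{LL} that, for $n=2$ and fixed $c_0\in(0,1)$, the operator $f\mapsto\sup_{0<t_2<c_0t_1}|\cA_tf|$ is bounded on $L^p$ precisely for $p>2$. We consider
\[ \cM f(x)=\sup_{t\in(0,\infty)^n}|\cA_tf(x)|, \]
in which the tori are allowed to degenerate and to intersect themselves.

\begin{thm}\label{global}
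Let $n\ge2$. Then $\cM$ is bounded on $L^p(\R^{n+1})$ if and only if $p>2$.
\end{thm}

The proof is short, because $\cM$ turns out to be dominated pointwise by a composition of one-parameter maximal operators. Most of our work concerns the $L^p$-improving problem.

\subsection*{Localized maximal function}
Fix a compact set $\bJ\subset\bJ_\ast$ with nonempty interior, and let
\[ \cM_cf(x)=\sup_{t\in\bJ}|\cA_tf(x)|. \]
For $n=2$, consider the quadrangle with vertices $(0,0)$, $(3/7,1/7)$, $(5/11,2/11)$, and $(1/2,1/2)$. By \cite[Theorem 1.2]{LL}, $\cM_c$ maps $L^p$ to $L^q$ if $(1/p,1/q)$ lies in its interior or if $p=q>2$, and it was also shown there that the bound fails outside the closed quadrangle. The three edges and two vertices off the diagonal were left open. An extension to higher dimensions was announced in \cite{LL} without a statement, and we are not aware that one has appeared. Our main result is the following.

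\begin{thm}\label{main}
Let $n\ge2$ and $1\le p,q\le\infty$. The estimate
\begin{equation}\label{main est}
\|\cM_cf\|_{L^q(\R^{n+1})}\lesssim\|f\|_{L^p(\R^{n+1})}
\end{equation}
holds if and only if $2<p\le q$ and
\begin{equation}\label{cond}
\frac{2^{l+1}-1}{p}\le 2^l-1+\frac{n+1-l}{q},\qquad l=0,1,\dots,n.
\end{equation}
\end{thm}

Equivalently, the typeset is $\mathcal Q_n\setminus\{(1/2,1/2)\}$, where $\mathcal Q_n$ is the closed convex polygon with vertices $(0,0)$, $V_1,\dots,V_n$, $(1/2,1/2)$, and
\begin{equation}\label{vertices}
V_l=\Big(\frac{D_l-1}{2D_l},\ \frac{2^{l-1}}{D_l}\Big),\qquad D_l=(n+3-l)2^l-1.
\end{equation}
In $\R^3$ we obtain in particular the strong type bounds
\[ \cM_c:L^{7/3}\to L^7,\qquad \cM_c:L^{11/5}\to L^{11/2}. \]
In $\R^4$ the vertices off the diagonal are $(4/9,1/9)$, $(7/15,2/15)$, and $(11/23,4/23)$.

\subsection*{Mixed norm and bilinear estimates}
The argument in \cite{LL} rests on decoupling \cite{BD} and sharp local smoothing \cite{GWZ}. Both lose an $\epsilon$ power of the frequency, which rules out the boundary. We use neither.

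The operator $\cA_t$ is modeled on a composition of $n$ planar wave operators, in which the time variable of each is a space variable of the next. For $n=2$ this was noticed in \cite[proof of Proposition 2.3]{LL} and used there for an $L^4$ estimate. We show that the composition gives the sharp $L^p$--$L^q$ bound if each factor is estimated from $L^p$ to $L^q_yL^p_t$. Norms with the time integration inside are familiar from work on square functions and variation bounds \cite{LRS,BORSS}. We prove the estimate that we need, without loss, by the bilinear method of Tao--Vargas--Vega \cite{TVV} and S.~Lee \cite{L}.

To sum the frequency pieces at the vertices, we prove that two pieces with distant frequencies interact weakly. Lee--Zhao \cite{LZ} used this strategy for the spherical maximal function, and they and An--Li--Wang \cite{ALW} used it for the wave maximal function. Our situation differs in two ways. The gain is needed in a mixed norm with two independent times, and we derive it from an elementary estimate for two circles (Lemma \ref{circles}). Also, at $V_1,\dots,V_{n-1}$ a two-parameter family of frequency scales is critical, so a second gain is required.

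\subsection*{Organization of the paper}
Section \ref{sec2} contains the frequency localized estimates. The sufficiency parts of Theorems \ref{global} and \ref{main} are proved in Section \ref{sec3}, and the necessity parts in Section \ref{sec4}.

\subsection*{Notation}
We write $x=(x_0,\dots,x_n)=(\bar x,x')\in\R^2\times\R^{n-1}$, and likewise for $\xi$. We set $\bv_\alpha=(\cos\alpha,\sin\alpha)$ and $\bA_h=\{\eta\in\R^2:|\eta|\sim h\}$. The constants in such support conditions are arbitrary but fixed. Implicit constants may depend on them and on $n$, $\bJ$, and the exponents, but not on frequency or angular scales. In $L^q_yL^p_t$ the norm in $t$ is taken first. We use linear and bilinear complex interpolation of mixed norm spaces \cite{BP,BL}, linearizing suprema when necessary. All estimates are proved for Schwartz functions. As $\cA_t$ is positive, the theorems extend to Borel functions in $L^p$ in the usual way.

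\section{Frequency localized estimates for $\cA_t$}\label{sec2}
Let $w(t)=(1+t^2)^{-3}$ for $t\in\R$. For a function $g$ on $\R^2$, define
\[ \cW g(y,t)=e^{it|D|}g(y),\qquad \cS_pg(y)=\|w(t)\cW g(y,t)\|_{L^p_t(\R)}. \]
We also set
\[ \cB(g_1,g_2)(y,t,t')=w(t)w(t')\,\cW g_1(y,t)\,\cW g_2(y,t'), \]
so that $\|\cB(g_1,g_2)\|_{L^p_{t,t'}}=\cS_pg_1\,\cS_pg_2$.

We shall need Bernstein's inequality with a weight. If $F$ is a bounded continuous function on $\R$ with spectrum in $[-Ch,Ch]$, $h\ge1$, and $k\ge1$ is an integer, then
\begin{equation}\label{bern}
\|w^kF\|_u\lesssim h^{\frac1p-\frac1u}\|w^kF\|_p,\qquad 1\le p\le u\le\infty.
\end{equation}
To see this, write $F=F\ast h\psi(h\,\cdot)$ with a Schwartz function $\psi$, and use $w(t)\lesssim w(t-s)(1+|s|)^6$ and Young's inequality.

\subsection{Estimates for $L^2$ data}
Let $E_\rho\phi(y)=\int_0^{2\pi}e^{i\rho y\cdot\bv_\alpha}\phi(\alpha)\,d\alpha$ for $\rho>0$. The Stein--Tomas theorem for the circle (see \cite[Ch.~IX]{St93}) and scaling give
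\begin{equation}\label{ST}
\|E_\rho\phi\|_{L^6(\R^2)}\lesssim\rho^{-1/3}\|\phi\|_2.
\end{equation}
Part $(a)$ of the next lemma goes back to \cite{F}. For $(b)$ we use the standard reduction to a convolution of measures (see, for instance, \cite{Fo}).

\begin{lem}\label{circles}
$(a)$ If the supports of $\phi$ and $\psi$ lie in a common arc of length $2$ and are at distance at least $\tau$, then
\[ \|E_\rho\phi\,E_{\rho'}\psi\|_2\lesssim(\rho\rho'\tau)^{-1/2}\|\phi\|_2\|\psi\|_2. \]
$(b)$ If $\rho\ge\rho'$, then for all $\phi,\psi$,
\[ \|E_\rho\phi\,E_{\rho'}\psi\|_3\lesssim(\rho\rho')^{-1/3}(\rho'/\rho)^{1/12}\|\phi\|_2\|\psi\|_2. \]
\end{lem}

\begin{proof}
In case $(a)$, the map $(\alpha,\beta)\mapsto\rho\bv_\alpha+\rho'\bv_\beta$ is at most two-to-one on the product of the supports, and its Jacobian is $\rho\rho'|\sin(\alpha-\beta)|\gtrsim\rho\rho'\tau$. A change of variables and Plancherel's theorem give the estimate.

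For $(b)$, we may assume $\rho'=1$ by scaling and $\rho\ge8$ by \eqref{ST}. We may also assume that $\psi$ is supported in an arc of length $1$. Let $\mu_\rho$ be the push-forward of $d\alpha$ under $\alpha\mapsto\rho\bv_\alpha$, and let $\mu$ be the restriction of $\mu_1$ to that arc. The Jacobian above shows that $\mu_1\ast\mu_1$ has density $4|\eta|^{-1}(4-|\eta|^2)^{-1/2}$ on $\{|\eta|<2\}$. Since $\mu\ast\mu$ is supported in $\{|\eta|\ge1\}$, we get, for $|\zeta|=R$,
\[ \mu_\rho\ast\mu\ast\mu(\zeta)\le4\int_{-\pi}^{\pi}\big(4-(R-\rho)^2-4R\rho\sin^2(\alpha/2)\big)_+^{-1/2}d\alpha, \]
where the integrand is zero if the bracket is not positive. When the bracket is positive, $|R-\rho|<2$ and $|\sin(\alpha/2)|\le1/2$. We substitute $s=2\sqrt{R\rho}\sin(\alpha/2)$ and use $\int_{-a}^a(a^2-s^2)^{-1/2}ds=\pi$ to obtain $\|\mu_\rho\ast\mu\ast\mu\|_\infty\lesssim\rho^{-1}$. By the Cauchy--Schwarz inequality,
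\[ \Big|\iiint H(\rho\bv_\alpha+\bv_\beta+\bv_{\beta'})\phi(\alpha)\psi(\beta)\psi(\beta')\,d\alpha\,d\beta\,d\beta'\Big|\lesssim\rho^{-1/2}\|H\|_2\|\phi\|_2\|\psi\|_2^2. \]
Duality and Plancherel's theorem yield $\int|E_\rho\phi|^2|E_1\psi|^4\lesssim\rho^{-1}\|\phi\|_2^2\|\psi\|_2^4$. Together with \eqref{ST}, this gives
\[ \int|E_\rho\phi\,E_1\psi|^3\le\Big(\int|E_\rho\phi|^2|E_1\psi|^4\Big)^{\frac34}\Big(\int|E_\rho\phi|^6\Big)^{\frac14}\lesssim\rho^{-\frac54}\|\phi\|_2^3\|\psi\|_2^3, \]
which is $(b)$.
\end{proof}

Set $g^\rho(\alpha)=\widehat g(\rho\bv_\alpha)$. Polar coordinates and Plancherel's theorem in $t$ give
\[ \cS_2g(y)^2\lesssim\int_0^\infty|E_\rho g^\rho(y)|^2\rho^2\,d\rho,\qquad \int_0^\infty\|g^\rho\|_2^2\,\rho\,d\rho\sim\|g\|_2^2. \]
This has three consequences. If $\widehat g$ is supported in a sector of $\bA_h$ of angle $O(\tau)$, the Cauchy--Schwarz inequality gives
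\begin{equation}\label{2inf}
\|\cS_2g\|_\infty\lesssim(h\tau)^{1/2}\|g\|_2.
\end{equation}
If the angular supports of $\widehat g_1$ and $\widehat g_2$ are as in Lemma \ref{circles}$(a)$, then
\begin{equation}\label{24}
\|\cS_2g_1\,\cS_2g_2\|_2\lesssim\tau^{-1/2}\|g_1\|_2\|g_2\|_2.
\end{equation}
Finally, if $\supp\widehat g_1\subset\bA_h$, $\supp\widehat g_2\subset\bA_{h'}$, and $h\ge h'$, then Lemma \ref{circles}$(b)$ and Minkowski's inequality in $L^{3/2}$ give
\begin{equation}\label{26}
\|\cS_2g_1\,\cS_2g_2\|_3\lesssim(hh')^{1/6}(h'/h)^{1/12}\|g_1\|_2\|g_2\|_2.
\end{equation}

\subsection{Mixed norm estimates for the wave operator}
Let $\mathcal R$ be the open set of pairs $(u,q)$ such that
\[ 2<u<q/2<\infty,\qquad \frac1u+\frac1q>\frac12,\qquad \frac1u+\frac3q<1. \]
We call a triple $(p,u,q)$ \emph{admissible} if $(u,q)\in\mathcal R$ and one of the following holds:
\[ \text{(i)}\ \ p=u;\qquad\qquad \text{(ii)}\ \ 1/p+3/q=1\ \text{ and }\ 5<q<6. \]
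In case (ii) we have $2<p<u$. This case is needed only at the vertex $V_n$.

\begin{prop}\label{mixed}
Let $(p,u,q)$ be admissible, $h\ge1$, and $h^{-1/2}\lesssim\delta\le1$. If $\supp\widehat g\subset\{\eta\in\bA_h:|\eta_1|\le\delta|\eta|\}$, then
\begin{equation}\label{mixed est}
\|\cS_ug\|_q\lesssim h^{\frac12-\frac2q+\frac1p-\frac1u}\,\delta^{1-\frac1p-\frac3q}\|g\|_p.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau_0=2\pi/\lceil100h^{1/2}\rceil$. Take a standard smooth angular partition of unity $\{\omega_\nu\}$, with $\omega_\nu$ supported where $|\arg\eta-\nu\tau_0|\le\tau_0$. Choose $\chi\in C_c^\infty(0,\infty)$ such that $\chi(|\eta|/h)=1$ on $\bA_h$. Put $P_\nu=\omega_\nu(D)\chi(|D|/h)$, and $P_I=\sum_{\nu\in I}P_\nu$ for an interval $I$ of integers.

The symbol of $P_\nu$ is supported in a rectangle of size about $h\times h^{1/2}$. After this rectangle is rescaled to unit size, $|\eta|-\eta\cdot\bv_{\nu\tau_0}$ has bounded derivatives on the support. Hence the kernel of $e^{it|D|}P_\nu$ has $L^1$ norm $O((1+|t|)^4)$, and
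\begin{equation}\label{infinf}
\|\cS_\infty P_Ig\|_\infty\lesssim\#I\,\|g\|_\infty.
\end{equation}

The function $g$ is a sum of $O(1)$ terms $P_{I_0}g$ with $\tau_0\#I_0\le\min\{1,C\delta\}$. It is therefore enough to bound $\|\cS_uP_{I_0}g\|_q$ by the right side of \eqref{mixed est}. We do this for arbitrary $g$.

We first make a Whitney decomposition. Say that two dyadic intervals $2^i[a,a+1)$ and $2^i[a',a'+1)$ are \emph{far} if $|a-a'|\ge3$. To $(\nu,\nu')\in I_0\times I_0$ assign the largest $i\ge1$ such that the dyadic intervals of length $2^i$ containing $\nu$ and $\nu'$ are far, and assign $i=0$ if there is none. This partitions $I_0\times I_0$ into products $I\times I'$, $(I,I')\in\mathfrak W_i$, where $1\le2^i\le\#I_0$. Here $I$ and $I'$ are intersections of $I_0$ with dyadic intervals of length $2^i$, and $\dist(I,I')\lesssim2^i$. Put $\tau_i=2^i\tau_0$. For $i\ge1$, the symbols of $P_I$ and $P_{I'}$ are separated by an angle of at least $\tau_i$. We have
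\begin{equation}\label{whitney}
(\cS_pP_{I_0}g)^2\le\sum_iH_i,\qquad H_i=\Big\|\sum_{(I,I')\in\mathfrak W_i}\cB(P_Ig,P_{I'}g)\Big\|_{L^p_{t,t'}}.
\end{equation}

For $(I,I')\in\mathfrak W_i$ and all exponents $2\le p\le r/2\le\infty$, we claim that
\begin{equation}\label{pair}
\|\cB(P_Ig_1,P_{I'}g_2)\|_{L^{r/2}_yL^p_{t,t'}}\lesssim\big(h^{\frac12-\frac2r}\tau_i^{1-\frac1p-\frac3r}\big)^2\|g_1\|_p\|g_2\|_p.
\end{equation}
By interpolation it suffices to consider $(p,r)=(\infty,\infty)$, $(2,\infty)$, and $(2,4)$. The first two cases follow from \eqref{infinf} and \eqref{2inf}. The third is \eqref{24} when $i\ge1$. When $i=0$, we combine $\|\cS_2P_\nu g\|_2\lesssim\|g\|_2$ with \eqref{2inf} to get $\|\cS_2P_\nu g\|_4\lesssim(h\tau_0)^{1/4}\|g\|_2\sim\tau_0^{-1/4}\|g\|_2$. This proves \eqref{pair}.

Next we sum over $\mathfrak W_i$. Let $2<p<r/2<\infty$ and $1/p+1/r>1/2$. The supports of the symbols of $P_I$ and $P_{I'}$, and also their algebraic sum, lie in a sector of angle $O(\tau_i)$ of an annulus $\{|\eta|\sim h\}$, and this sector can be chosen to depend only on $I$. Let $Q_I$ be a multiplier operator whose symbol is a smooth cutoff adapted to this sector and equal to $1$ on it. These symbols have bounded overlap, and the kernels are uniformly bounded in $L^1$. Interpolation between $p=2$ and $p=\infty$ gives
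\begin{equation}\label{QI}
\sum_I\|Q_Ig\|_p^p\lesssim\|g\|_p^p.
\end{equation}
The map $(F_I)\mapsto\sum_IQ_IF_I$ is bounded from $\ell^2L^2_yL^2_{t,t'}$ to $L^2_yL^2_{t,t'}$, and from $\ell^1L^\infty_yL^{\tilde p}_{t,t'}$ to $L^\infty_yL^{\tilde p}_{t,t'}$ for every $\tilde p\ge1$. Take $1/\tilde p=(1/p-2/r)/(1-4/r)\in(0,1/2)$, and interpolate with weight $4/r$ on the first bound. The map is then bounded from $\ell^sL^{r/2}_yL^p_{t,t'}$ to $L^{r/2}_yL^p_{t,t'}$, where $1/s=1-2/r<2/p$. Each $I$ has $O(1)$ partners $I'$, and
\[ \cB(P_Ig,P_{I'}g)=Q_I\cB(P_IQ_Ig,P_{I'}Q_Ig). \]
Thus \eqref{pair}, \eqref{QI}, and $\ell^{p/2}\subset\ell^s$ imply
\begin{equation}\label{Hi}
\|H_i\|_{r/2}\lesssim\big(h^{\frac12-\frac2r}\tau_i^{1-\frac1p-\frac3r}\|g\|_p\big)^2.
\end{equation}
In case (i) we take $r=q$ and sum the geometric series over $\tau_i\lesssim\delta$. By \eqref{whitney} this gives \eqref{mixed est}.

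In case (ii) we use Bourgain's summation argument \cite{B85}. The estimate \eqref{Hi} holds for $r=r_0,r_1$ with some $r_0<q<r_1$. With $A=h^{1/2-2/q}\|g\|_p$ and $m_i=h^{-2}\tau_i^{-3}$, it reads $\|H_i\|_{r/2}\lesssim A^2m_i^{2/r-2/q}$. Given $\alpha>0$, let $m=(A/\alpha)^q$. Then
\[ \Big\|\sum_{m_i\le m}H_i\Big\|_{r_0/2}\lesssim\alpha^2m^{2/r_0},\qquad \Big\|\sum_{m_i>m}H_i\Big\|_{r_1/2}\lesssim\alpha^2m^{2/r_1}. \]
By Chebyshev's inequality, $|\{\cS_pP_{I_0}g>\alpha\}|\lesssim m$. Applying \eqref{bern} in $t$, we obtain
\[ \|\cS_uP_{I_0}g\|_{L^{q,\infty}}\lesssim h^{\frac12-\frac2q+\frac1p-\frac1u}\|g\|_p. \]
Since $p<u$, the same bound holds, with $u$ fixed, for all nearby pairs $(p,q)$ on the line $1/p+3/q=1$. As $p\le q$, the Marcinkiewicz interpolation theorem applied to the sublinear operator $\cS_uP_{I_0}$ gives \eqref{mixed est}.
\end{proof}

Combining this with \eqref{26}, we obtain a gain for different frequencies.

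\begin{prop}\label{two scale}
Let $(p,u,q)$ be admissible. There is $\gamma>0$ such that
\[ \|\cS_ug_1\,\cS_ug_2\|_{q/2}\lesssim(h'/h)^\gamma(hh')^{\frac12-\frac2q+\frac1p-\frac1u}\|g_1\|_p\|g_2\|_p \]
if $h\ge h'\ge1$, $\supp\widehat g_1\subset\bA_h$, and $\supp\widehat g_2\subset\bA_{h'}$.
\end{prop}

\begin{proof}
By Proposition \ref{mixed} with $\delta=1$, the estimate holds with $\gamma=0$ for every admissible triple. By \eqref{26}, it holds with $\gamma=1/12$ for the triple $(2,2,6)$. This triple satisfies both $p=u$ and $1/p+3/q=1$, and the other conditions for admissibility are open. Hence the segment from $(1/2,1/2,1/6)$ to $(1/p,1/u,1/q)$ can be prolonged a little so as to end at another admissible triple. We interpolate the bilinear map
\[ (g_1,g_2)\mapsto\cB\big(\chi(|D|/h)g_1,\chi(|D|/h')g_2\big) \]
between the two ends, with target spaces $L^{q/2}_yL^u_{t,t'}$.
\end{proof}

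In the iteration, $y_1$ will be the time variable of the previous step. We therefore need a version of \eqref{mixed est} with a weight in $y_1$.

\begin{lem}\label{step}
Let $(u,q)\in\mathcal R$ and $1\le\lambda\le h$, and let $k\ge0$ be an integer. If $\supp\widehat G\subset\{\eta\in\bA_h:|\eta_1|\lesssim\lambda\}$, then
\[ \|w(y_1)^kw(t)^{k+1}\cW G\|_{L^q_yL^u_t}\lesssim\lambda^{\frac1u-\frac1q}\max\{1,\lambda^2/h\}^{\frac12-\frac1u-\frac1q}\|w(y_1)^kG\|_u. \]
\end{lem}

\begin{proof}
First let $k=0$, and fix a large constant $C$. If $h\le C\lambda^2$, the estimate is \eqref{mixed est} with $p=u$ and $\delta\sim\lambda/h$.

If $h>C\lambda^2$, then $|\eta_2|\sim h$ on the support, and $|\eta|-|\eta_2|=\eta_1^2/(|\eta|+|\eta_2|)$ has bounded derivatives in the variables $(\eta_1/\lambda,\eta_2/h)$. Splitting according to the sign of $\eta_2$ and integrating by parts, we get
\[ |\cW G(y,t)|\lesssim(1+|t|)^4\sum_\pm(K\ast|G|)(y_1,y_2\pm t), \]
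where $K(y)=\lambda h(1+\lambda|y_1|)^{-2}(1+h|y_2|)^{-2}$. Let $\Gamma(y_2)=\|(K\ast|G|)(\cdot,y_2)\|_q$. Young's inequality gives $\|\Gamma\|_u\lesssim\lambda^{1/u-1/q}\|G\|_u$, and Minkowski's inequality gives
\[ \|\cS_uG(\cdot,y_2)\|_q^u\lesssim\int(1+|t|)^{-2u}\,\Gamma(y_2+t)^u\,dt. \]
The $L^{q/u}$ norm of the right side is $O(\|\Gamma\|_u^u)$. This settles the case $k=0$.

For $k\ge1$, write $G=P(y_1)g$, where $P=w^{-k}$ is a polynomial of degree $6k$. Take a smooth cutoff $\psi(\eta)=\chi_0(\eta_1/\lambda)\chi(|\eta|/h)$ equal to $1$ on $\supp\widehat G$, and put $\mathfrak m_t=e^{it|\eta|}\psi$. Then
\[ \cW G(y,t)=\int\mathfrak m_t^\vee(z)P(y_1-z_1)g(y-z)\,dz. \]
We expand $P(y_1-z_1)$ in powers of $z_1$. Since $|P^{(a)}|\lesssim P$ for every $a$,
\[ w(y_1)^k|\cW G(y,t)|\lesssim\sum_{a=0}^{6k}|(\partial_{\eta_1}^a\mathfrak m_t)(D)g(y)|. \]
Now $\partial_{\eta_1}^a\mathfrak m_t=e^{it|\eta|}\sum_{b\le a}t^b\psi_{a,b}(\eta)$ with $\supp\psi_{a,b}\subset\supp\psi$. Because $1\le\lambda\le h$, the functions $\psi_{a,b}(\lambda\eta_1,h\eta_2)$ form a bounded subset of $C_c^\infty$. Hence $\|\psi_{a,b}(D)g\|_u\lesssim\|g\|_u$. As $|t|^bw(t)^k\le1$, it remains to apply the case $k=0$ to each $\psi_{a,b}(D)g$.
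\end{proof}

\subsection{$n$-parameter propagator}
Let $\varphi\in C_c^\infty((-2,2))$ be even and equal to $1$ on $[-1,1]$. Put $\varphi_{\le i}=\varphi(2^{-i}\cdot)$ and $\varphi_i=\varphi_{\le i}-\varphi_{\le i-1}$. For $j$ in
\[ \mathcal J=\{j\in\mathbb Z^n:1\le j_1\le\dots\le j_n\}, \]
we write $\lambda_k=2^{j_k}$ and set
\[ \beta_j(\xi)=\varphi_{j_1}(|\bar\xi|)\prod_{k=2}^n\beta_{j,k}(\xi_k),\qquad
\beta_{j,k}=\begin{cases}\varphi_{j_k},&j_k>j_{k-1},\\ \varphi_{\le j_k},&j_k=j_{k-1}.\end{cases} \]
Then $\varphi(|\bar\xi|)+\sum_{j\in\mathcal J}\beta_j(\xi)=1$. Define $\tilde\beta_j$ in the same way with slightly wider cutoffs, so that $\tilde\beta_j=1$ on $\supp\beta_j$, and put $f_j=\tilde\beta_j(D)f$. On $\supp\tilde\beta_j$ we have
\[ \rho_k(\xi):=|(\xi_0,\dots,\xi_k)|\sim\lambda_k,\qquad 1\le k\le n. \]
In particular these supports have bounded overlap, and as in \eqref{QI},
\begin{equation}\label{LP}
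\sum_{j\in\mathcal J}\|f_j\|_p^p\lesssim\|f\|_p^p,\qquad 2\le p<\infty.
\end{equation}

We consider the maximal propagator
\[ \cU^\ast f(x)=\sup_{t\in\R^n}\ \prod_{k=1}^nw(t_k)^k\,\big|e^{i(t_1\rho_1(D)+\dots+t_n\rho_n(D))}f(x)\big|. \]
Let $\kappa_k=(2j_{k-1}-j_k)_+$ for $2\le k\le n$, and $\kappa(j)=\kappa_2+\dots+\kappa_n$. The next estimate holds for each fixed $\bar x$, which will allow us to apply Proposition \ref{two scale} afterwards.

\begin{prop}\label{iterate}
Let $(u,q)\in\mathcal R$ and $j\in\mathcal J$. For every $\bar x\in\R^2$,
\[ \|\cU^\ast f_j(\bar x,\cdot)\|_{L^q_{x'}}\lesssim(\lambda_1\cdots\lambda_n)^{\frac1u}\,2^{(\frac12-\frac1u-\frac1q)\kappa(j)}\big\|\cS_u[f_j(\cdot,x')](\bar x)\big\|_{L^u_{x'}}. \]
Moreover, $\|\cU^\ast f_j\|_2\lesssim(\lambda_1\cdots\lambda_n)^{1/2}\|f_j\|_2$.
\end{prop}

\begin{proof}
For $1\le k\le n$, let
\[ G_k=e^{i(t_1\rho_1(D)+\dots+t_k\rho_k(D))}f_j,\qquad F_k=w(t_1)w(t_2)^2\cdots w(t_k)^k\,G_k. \]
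With $\bar x$ fixed, let $N_k$ be the norm of $F_k$ taken first in $L^u$ with respect to $(t_k,x_{k+1},\dots,x_n)$ and then in $L^q$ with respect to $(t_1,\dots,t_{k-1},x_2,\dots,x_k)$. Thus $N_1=\|\cS_u[f_j(\cdot,x')](\bar x)\|_{L^u_{x'}}$.

Let $k\ge2$, and regard $G_{k-1}$ as a function of $y=(t_{k-1},x_k)$ alone. Using polar coordinates in $(\xi_0,\dots,\xi_{k-1})$, we see that its Fourier transform is a smooth function supported in
\[ \{(\rho_{k-1}(\xi),\xi_k):\xi\in\supp\tilde\beta_j\}\subset\{\eta\in\bA_{\lambda_k}:|\eta_1|\lesssim\lambda_{k-1}\}. \]
Since $|(\rho_{k-1},\xi_k)|=\rho_k$, we also have $G_k=\cW G_{k-1}(y,t_k)$. By Minkowski's inequality we may move the $L^u$ norm in $(x_{k+1},\dots,x_n)$ outside the $L^q$ norm in $y$. Lemma \ref{step}, with $(\lambda,h)=(\lambda_{k-1},\lambda_k)$ and with $k-1$ in place of $k$, then gives
\[ N_k\lesssim\lambda_{k-1}^{\frac1u-\frac1q}\,2^{(\frac12-\frac1u-\frac1q)\kappa_k}N_{k-1}. \]
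The spectrum of $G_n$ in $t_k$ lies in $[-C\lambda_k,C\lambda_k]$. Applying \eqref{bern} successively in $t_1,\dots,t_n$, we get
\[ \cU^\ast f_j(x)\lesssim(\lambda_1\cdots\lambda_{n-1})^{\frac1q}\lambda_n^{\frac1u}\|F_n(x,\cdot)\|_{L^q_{t_1,\dots,t_{n-1}}L^u_{t_n}}. \]
The last two displays give the first assertion. The last display is also valid for $u=q=2$, and then Plancherel's theorem gives the second assertion.
\end{proof}

\subsection{Estimates for the averaging operator}
We pass from $\cU^\ast$ to $\cA_t$ by the following expansion. Let $L_j\xi=(\bar\xi/\lambda_1,\xi_2/\lambda_2,\dots,\xi_n/\lambda_n)$.

\begin{lem}\label{expansion}
For $t\in\bJ_\ast$ and $j\in\mathcal J$,
\[ \widehat{\sigma_t}(\xi)\beta_j(\xi)=(\lambda_1\cdots\lambda_n)^{-\frac12}\sum_{\varepsilon\in\{\pm1\}^n}e^{i\sum_k\varepsilon_kt_k\rho_k(\xi)}\,b_{j,\varepsilon}(t,L_j\xi). \]
Here $b_{j,\varepsilon}$ is smooth, $b_{j,\varepsilon}(t,L_j\,\cdot)$ is supported in $\supp\beta_j$, and each derivative of $b_{j,\varepsilon}$ is bounded uniformly in $j$ for $t$ in a compact subset of $\bJ_\ast$.
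\end{lem}

\begin{proof}
We use stationary phase on the circle (see \cite[Ch.~VIII]{St93}) in the following form. If $B(\theta,z)$ is smooth and $2\pi$-periodic in $\theta$, $\Lambda\ge1$, and $\zeta\in\R^2\setminus\{0\}$, then
\begin{equation}\label{sp}
\int_0^{2\pi}e^{i\Lambda\zeta\cdot\bv_\theta}B(\theta,z)\,d\theta=\Lambda^{-\frac12}\sum_\pm e^{\pm i\Lambda|\zeta|}B^\Lambda_\pm(\zeta,z).
\end{equation}
The functions $B^\Lambda_\pm(\cdot,z)$ vanish if $B(\cdot,z)$ does. For $|\zeta|\sim1$, each of their derivatives in $(\zeta,z)$ is bounded, uniformly in $\Lambda$, in terms of finitely many derivatives of $B$.

We argue by induction on $n$, starting with the circle $n=1$. That case is \eqref{sp} with $\Lambda=\lambda_1$ and $\zeta=-t_1\bar\xi/\lambda_1$. For $n\ge2$,
\[ \widehat{\sigma_t}(\xi)=\int_0^{2\pi}e^{-it_n\xi_n\sin\theta}\,\widehat{\sigma_{t(\theta)}}(\xi_0,\dots,\xi_{n-1})\,d\theta, \]
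where $t(\theta)=(t_1,\dots,t_{n-2},t_{n-1}+t_n\cos\theta)$. If $t$ stays in a compact subset of $\bJ_\ast$, then $t(\theta)$ stays in a compact subset of the corresponding set for $n-1$. We insert the expansion for $n-1$ and take the factor $e^{i\sum_{k<n}\varepsilon_kt_k\rho_k}$ out of the integral. What remains has the form \eqref{sp} with
\[ \Lambda=\lambda_n,\qquad z=(t,L_j\xi),\qquad \zeta=t_n\lambda_n^{-1}(\varepsilon_{n-1}\rho_{n-1}(\xi),-\xi_n). \]
On $\supp\beta_j$ we have $|\zeta|=t_n\rho_n/\lambda_n\sim1$. Also $\rho_{n-1}/\lambda_{n-1}\sim1$ is the length of a linear function of $L_j\xi$ with bounded coefficients. Since $\lambda_{n-1}\le\lambda_n$, it follows that $\zeta$ has uniformly bounded derivatives in $z$. Now \eqref{sp} completes the induction.
\end{proof}

Set $\fM_jf=\cM_c(\beta_j(D)f)$, and note that $\fM_jf=\fM_jf_j$. Fourier inversion of $b_{j,\varepsilon}(t,\cdot)$ gives
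\begin{equation}\label{dom}
\fM_jf(x)\lesssim(\lambda_1\cdots\lambda_n)^{-\frac12}\int_{\R^{n+1}}\cU^\ast[f_j(\cdot+L_jz)](x)\,\frac{dz}{(1+|z|)^{n+2}}.
\end{equation}
By Proposition \ref{iterate} and the uniform $L^1$ bound for the kernel of $\beta_j(D)$,
\begin{equation}\label{trivial}
\|\fM_jf\|_2\lesssim\|f\|_2,\qquad \|\fM_jf\|_\infty\lesssim\|f\|_\infty.
\end{equation}
We now state the main estimate of this section. Let
\[ \Theta_{p,u,q}(j)=\Big(\frac1p-\frac2q\Big)j_1-\Big(\frac12-\frac1p\Big)\sum_{k=2}^nj_k+\Big(\frac12-\frac1u-\frac1q\Big)\kappa(j). \]

\begin{prop}\label{key}
Let $(p,u,q)$ be admissible. There is $\gamma>0$ such that, for all $j,j'\in\mathcal J$,
\begin{equation}\label{key est}
\|\fM_jf\,\fM_{j'}g\|_{q/2}\lesssim2^{\Theta_{p,u,q}(j)+\Theta_{p,u,q}(j')-\gamma|j_1-j_1'|}\|f\|_p\|g\|_p.
\end{equation}
In particular, $\|\fM_jf\|_q\lesssim2^{\Theta_{p,u,q}(j)}\|f\|_p$.
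\end{prop}

\begin{proof}
The norms $\|f\|_p$ and $\|g\|_p$ are translation invariant. So by \eqref{dom} and Minkowski's inequality, it suffices to estimate $\cU^\ast f_j\,\cU^\ast g_{j'}$. We apply H\"older's inequality in $x'$ and then Proposition \ref{iterate}. This leaves the norm
\[ \big\|\cS_u[f_j(\cdot,x')](\bar x)\,\cS_u[g_{j'}(\cdot,z')](\bar x)\big\|_{L^{q/2}_{\bar x}L^u_{x',z'}}. \]
Since $q/2>u$, Minkowski's inequality and Proposition \ref{two scale} bound it by a constant times
\[ 2^{-\gamma|j_1-j_1'|}\,2^{(j_1+j_1')(\frac12-\frac2q+\frac1p-\frac1u)}\|f_j\|_{L^u_{x'}L^p_{\bar x}}\|g_{j'}\|_{L^u_{x'}L^p_{\bar x}}. \]
By Bernstein's inequality in $x'$, $\|f_j\|_{L^u_{x'}L^p_{\bar x}}\lesssim(\lambda_2\cdots\lambda_n)^{1/p-1/u}\|f\|_p$, and similarly for $g_{j'}$. The factors which depend only on $j$, including the one in \eqref{dom}, multiply to
\[ (\lambda_1\cdots\lambda_n)^{\frac1p-\frac12}\,\lambda_1^{\frac12-\frac2q}\,2^{(\frac12-\frac1u-\frac1q)\kappa(j)}=2^{\Theta_{p,u,q}(j)}. \qedhere \]
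\end{proof}

\section{Multiparameter maximal estimates}\label{sec3}
We now prove the positive parts of both theorems. We begin with a summation lemma, which is a multi-index variant of the one in \cite[Section 2]{LZ}.

\begin{lem}\label{sum}
Let $2\le q<\infty$ and $\gamma>0$. Suppose that nonnegative functions $F_j$ and numbers $a_j\ge0$, $j\in\mathbb Z^n$, satisfy $\|F_jF_{j'}\|_{q/2}\le2^{-\gamma|j-j'|}a_ja_{j'}$ for all $j,j'$. Then $\|\sum_jF_j\|_q^q\lesssim\sum_ja_j^q$.
\end{lem}

\begin{proof}
Fix an integer $M\ge q$. Since $q/M\le1$,
\[ \Big(\sum_jF_j\Big)^q\le\sum_{j^1,\dots,j^M}\ \prod_{i=1}^MF_{j^i}^{q/M}. \]
Let $d$ be the diameter of $\{j^1,\dots,j^M\}$. We group two factors whose indices are at distance $d$, apply H\"older's inequality, and use $\|F_j\|_q\le a_j$ for the other factors. This gives
\[ \int\prod_iF_{j^i}^{q/M}\le2^{-\gamma dq/M}\prod_ia_{j^i}^{q/M}\le2^{-\gamma dq/M}\sum_ia_{j^i}^q. \]
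With one index fixed, there are $O(R^{nM})$ tuples of diameter at most $R$, for $R\ge1$. Summing over the tuples proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{global}}
For continuous functions on $\R^2$ and on $\R$, respectively, let
\[ \mathcal Cg(y)=\sup_{r\in\R}\int_0^{2\pi}|g(y-r\bv_\theta)|\,d\theta,\qquad \mathcal Ng(z)=\sup_{r\in\R}\int_0^{2\pi}|g(z-r\sin\theta)|\,d\theta. \]
Bourgain's theorem \cite{B86} says that $\mathcal C$ is bounded on $L^p(\R^2)$ for $p>2$. As in \cite[Lemma 3.3]{LL}, this implies that $\mathcal N$ is bounded on $L^p(\R)$ for $p>2$. Indeed, one applies the theorem to $\varphi(y_1/(2R))g(y_2)$, restricts to $|y_1|,|r|\le R$, and lets $R\to\infty$.

Let $\mathcal C$ act in $\bar x$, and let $\mathcal N_k$ denote $\mathcal N$ acting in $x_k$. The radius $r_k$ depends only on $t$ and $\theta_{k+1},\dots,\theta_n$. Integrating first in $\theta_1$, we get
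\[ |\cA_tf(x)|\le\int\mathcal Cf(\bar x,x_2-r_2\sin\theta_2,\dots,x_n-r_n\sin\theta_n)\,d\theta_2\cdots d\theta_n. \]
Now $\theta_2$ appears only through $\sin\theta_2$, so we may integrate in it in the same way, then in $\theta_3$, and so on. Hence
\[ \cM f\le\mathcal N_n\cdots\mathcal N_2\,\mathcal Cf, \]
and $\cM$ is bounded on $L^p$ for $p>2$. The converse is shown in Section \ref{sec4}. \qed

\subsection{Estimates at the vertices}

\begin{prop}\label{vertex}
Let $(1/p,1/q)=V_l$ with $1\le l\le n$. There is $\gamma>0$ such that
\begin{equation}\label{gain}
\|\fM_jf\,\fM_{j'}g\|_{q/2}\lesssim2^{-\gamma|j-j'|}\|f\|_p\|g\|_p,\qquad j,j'\in\mathcal J.
\end{equation}
\end{prop}

\begin{proof}
Put $m=n+1-l$ and $c=1/(2D_l)$. By \eqref{vertices},
\[ \frac12-\frac1p=c,\quad \frac1q=2^lc,\quad \frac1p-\frac2q=(m2^l-2)c,\quad 1-\frac1p-\frac3q=(m-1)2^lc. \]
Since $n\ge2$, we have $m2^l>2$. Thus $(p,q)\in\mathcal R$ if $l<n$. If $l=n$, then $1/p+3/q=1$ and $q=6-2^{1-n}\in(5,6)$, so $(p,u,q)$ is admissible for all $u>p$ close to $p$.

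Write $\Theta=\Theta_{p,p,q}$, so that
\[ -\Theta(j)/c=-(m2^l-2)j_1+\sum_{k=2}^nj_k+(2^l-1)\kappa(j). \]
Let $e_k=(j_k-2j_{k-1})_+$. From $j_k=2j_{k-1}+e_k-\kappa_k$ we obtain
\begin{align}
\sum_{k=m}^nj_k&=(2^l-1)j_m+\sum_{k>m}(2^{n-k+1}-1)(e_k-\kappa_k),\notag\\
\sum_{k=2}^m\kappa_k&=2j_1+\sum_{1<k<m}j_k-j_m+\sum_{k=2}^me_k\qquad(m\ge2).\label{kappa}
\end{align}
Substituting these identities (only the first when $m=1$), we find
\begin{align*}
-\Theta(j)/c={}&2^l\sum_{1<k<m}(j_k-j_1)+(2^l-1)\sum_{1<k\le m}e_k\\
&+\sum_{k>m}\big[(2^{n-k+1}-1)e_k+(2^l-2^{n-k+1})\kappa_k\big].
\end{align*}
Every coefficient is at least $1$, because $1\le n-k+1<l$ for $m<k\le n$. Therefore
\begin{equation}\label{defect}
\Theta(j)\le-c\,d(j),\qquad d(j):=\sum_{1<k<m}(j_k-j_1)+\sum_{k>1}e_k+\sum_{k>m}\kappa_k.
\end{equation}
By the definition of $d(j)$, we have $j_k=j_1+O(d(j))$ for $k<m$, and $j_k=2^{k-m}j_m+O(d(j))$ for $k>m$. Consequently,
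\begin{equation}\label{distance}
|j-j'|\lesssim|j_1-j_1'|+|j_m-j_m'|+d(j)+d(j').
\end{equation}

Suppose first that $l=n$, that is, $m=1$. Then $\kappa(j)\le d(j)$. Choose an admissible triple $(p,u,q)$ with $1/p-1/u\le c/2$. Then
\[ \Theta_{p,u,q}(j)=\Theta(j)+\Big(\frac1p-\frac1u\Big)\kappa(j)\le-\frac c2\,d(j), \]
and \eqref{gain} follows from \eqref{key est} and \eqref{distance}.

Now suppose that $l<n$. We also need decay in $|j_m-j_m'|$, and we get it by varying $q$. Let $v(j)=2j_1+\kappa(j)$. Choose $\epsilon>0$ so small that $(p,q_\pm)\in\mathcal R$, where $1/q_\pm=1/q\pm\epsilon$. Then
\[ \Theta_{p,p,q_\pm}(j)=\Theta(j)\mp\epsilon v(j)\le\mp\epsilon v(j). \]
By symmetry we may assume $v(j)\ge v(j')$. H\"older's inequality and the linear estimate in Proposition \ref{key} give
\begin{equation}\label{volume}
\|\fM_jf\,\fM_{j'}g\|_{q/2}\le\|\fM_jf\|_{q_+}\|\fM_{j'}g\|_{q_-}\lesssim2^{-\epsilon|v(j)-v(j')|}\|f\|_p\|g\|_p.
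\end{equation}
By \eqref{kappa}, $v(j)=(m+2)j_1-j_m+O(d(j))$. Hence \eqref{distance} remains true with $|v(j)-v(j')|$ in place of $|j_m-j_m'|$. We take the geometric mean of \eqref{volume} and \eqref{key est} with $u=p$, and use \eqref{defect}. This gives \eqref{gain}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first identify the range. With $c=1/2-1/p$, the inequalities \eqref{cond} read
\[ \ell_l:=(2^{l+1}-1)c+\frac{n+1-l}q\ge\frac12,\qquad 0\le l\le n. \]
Since $\ell_l-\ell_{l-1}=2^lc-1/q$, the rays $1/q=2^lc$, $1\le l\le n$, cut the quadrant $c\ge0$, $1/q\ge0$ into $n+1$ sectors, on which the smallest of these functions is $\ell_0,\dots,\ell_n$ in turn. The level set $\{\min_l\ell_l=1/2\}$ meets the $l$-th ray at $V_l$. In the coordinates $(1/p,1/q)$ it is thus the polygonal line through $(0,0),V_1,\dots,V_n,(1/2,1/2)$. So the conditions of the theorem describe $\mathcal Q_n\setminus\{(1/2,1/2)\}$.

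The case $p=q>2$ follows from Theorem \ref{global}. Let $(1/p,1/q)\in\mathcal Q_n$ lie off the diagonal, so that $2<p<q<\infty$. With $f_\circ=\varphi(|\bar D|)f$, we have
\[ \cM_cf\le\cM_cf_\circ+\sum_{j\in\mathcal J}\fM_jf_j. \]

The point $(1/p,1/q)$ is a convex combination of the vertices of $\mathcal Q_n$ in which some $V_l$ has positive weight. At $(0,0)$ and $(1/2,1/2)$, the estimate \eqref{gain} holds with $\gamma=0$ by \eqref{trivial}. By Proposition \ref{vertex} and bilinear interpolation, \eqref{gain} holds at $(1/p,1/q)$ with some $\gamma>0$. Lemma \ref{sum} and \eqref{LP} now give
\[ \Big\|\sum_j\fM_jf_j\Big\|_q\lesssim\Big(\sum_j\|f_j\|_p^q\Big)^{1/q}\le\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}\lesssim\|f\|_p. \]

It remains to treat $f_\circ$. For $t\in\bJ$, all the radii $r_k$ are comparable to $1$. Hence
\[ |f_\circ(\bar x-r_1\bv_{\theta_1},z')|\lesssim F(\bar x,z'):=\int(1+|\bar y|)^{-3}|f(\bar x-\bar y,z')|\,d\bar y. \]
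Since $p>2$, the function $(1-s^2)^{-1/2}$ belongs to $L^{p'}(-1,1)$. So for $r\sim1$, H\"older's inequality gives
\[ \int_0^{2\pi}|g(z-r\sin\theta)|\,d\theta\lesssim\|g\|_{L^p([z-C,z+C])}. \]
Using this successively in $\theta_2,\dots,\theta_n$, we obtain
\[ \cM_cf_\circ(x)\lesssim\|F(\bar x,\cdot)\|_{L^p(x'+[-C,C]^{n-1})}. \]
As $q\ge p$, the $L^q_{x'}$ norm of the right side is $O(\|F(\bar x,\cdot)\|_p)$. Minkowski's inequality and Young's inequality in $\bar x$ then yield $\|\cM_cf_\circ\|_q\lesssim\|f\|_p$. This proves \eqref{main est} in the stated range. \qed

\section{Sharpness of the exponents}\label{sec4}
Suppose that \eqref{main est} holds. Testing it on characteristic functions of large balls shows that $p\le q$. We prove \eqref{cond} and $p>2$. Since $\cM_cf\le\cM f$, this also gives the necessity part of Theorem \ref{global}. For $n=2$ the examples are essentially those of \cite{LL}. Fix an interior point $t^0$ of $\bJ$, a small constant $c_1>0$, and a large constant $C$.

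\subsection{Necessity of \eqref{cond}}
Let $0\le l\le n$ and $m=n+1-l$. Let $T\subset\R^m$ be the $(m-1)$-dimensional torus with radii $t^0_1,\dots,t^0_{m-1}$. This is a circle if $m=2$, and we put $T=\{0\}$ if $m=1$. For small $\delta>0$, set $\delta_k=\delta^{2^{k-m}}$, $m\le k\le n$, so that $\prod_{k\ge m}\delta_k=\delta^{2^l-1}$. Let $f$ be the characteristic function of
\[ \big\{y:\ \dist((y_0,\dots,y_{m-1}),-T)\le C\delta,\quad |y_k|\le C\delta_k^2\ \text{ for } m\le k\le n\big\}. \]
This set has measure $O(\delta^{2^{l+1}-1})$.

Consider $x$ such that $|x_k|\le\delta$ for $k<m$ and $|x_k-t_k^0|\le c_1$ for $k\ge m$. Choose $t\in\bJ$ with $t_k=t_k^0$ for $k<m$ and $t_k=x_k$ for $k\ge m$. Suppose that $|\theta_k-\pi/2|\le\delta_k$ for all $k\ge m$. Since $\delta_{k+1}=\delta_k^2$, we have $r_k=t_k+O(\delta_k^2)$, and so
\[ x_k-r_k\sin\theta_k=O(\delta_k^2),\qquad m\le k\le n. \]
The first $m$ coordinates of $\Phi_t(\theta)$ give a point within $O(\delta)$ of $T$. This is clear for $l=0$, and for $l\ge1$ it follows from $r_m\cos\theta_m=O(\delta)$. Hence $f(x-\Phi_t(\theta))=1$ for these $\theta$. It follows that $\cM_cf\gtrsim\delta^{2^l-1}$ on a set of measure about $\delta^m$, and \eqref{main est} implies
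\[ \delta^{2^l-1+\frac{n+1-l}q}\lesssim\delta^{\frac{2^{l+1}-1}p}. \]
Letting $\delta\to0$ gives \eqref{cond}.

\subsection{Necessity of $p>2$}
The condition \eqref{cond} with $l=n$, together with $p\le q$, forces either $p>2$ or $p=q=2$. To exclude the latter, let $f(y)=(|y_n|+\delta)^{-1/2}$ for $|y|\le C$ and $f(y)=0$ otherwise. Then $\|f\|_2\sim(\log(1/\delta))^{1/2}$. If $|x_k|\le1$ for $k<n$ and $|x_n-t_n^0|\le c_1$, the choice $t=(t_1^0,\dots,t_{n-1}^0,x_n)$ gives
\[ \cM_cf(x)\gtrsim\int_0^{2\pi}\big(x_n(1-\sin\theta)+\delta\big)^{-1/2}d\theta\gtrsim\log(1/\delta). \]
Thus \eqref{main est} fails for $p=q=2$. This completes the proofs of Theorems \ref{global} and \ref{main}.

\end{document}
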